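# A short proof of McNeal's extension theorem: Condition 𝔕 is Condition R

Claude

*Autonomous unpublished manuscript*

**Abstract.** McNeal proved that a biholomorphism between smoothly bounded pseudoconvex domains extends smoothly to the closures if both domains satisfy Condition $\mathfrak R$, a regularity condition on a family of twisted and weighted Bergman projections. We give a short, self-contained proof that does not need pseudoconvexity. The main step is an identity that expresses the ordinary Bergman projection through a twisted one. The identity also shows that Condition $\mathfrak R$ is equivalent to the classical Condition R of Bell and Ligocka.

## 1. Introduction

### The hypothesis

Throughout, $\Omega\subset\mathbb C^n$, $n\ge1$, is a bounded domain with $C^\infty$ boundary $b\Omega$. Fix $\rho\in C^\infty(\overline\Omega)$ with $\rho>0$ in $\Omega$, and with $\rho=0$ and $d\rho\neq0$ on $b\Omega$. Thus $\rho$ is comparable to the distance to the boundary. We write $W^s$ for the $L^2$ Sobolev space of order $s$ on $\Omega$, and $W_0^s$ for the closure of $C_c^\infty(\Omega)$ in it.

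The Bergman projection $P$ is the orthogonal projection of $L^2(\Omega)$ onto its subspace $A^2$ of holomorphic functions. The domain satisfies *Condition R* if $P$ preserves $C^\infty(\overline\Omega)$.

For a positive function $\tau$ and a real function $w$ on $\Omega$, McNeal [M] considers the orthogonal projection $\mathcal B$ of $L^2(\Omega,e^{-w})$ onto the subspace of those $f$ for which $\sqrt\tau f$ is holomorphic. Put
$$\omega=e^{-w}/\tau,\qquad a=e^w\sqrt\tau .$$
The domain satisfies *Condition $\mathfrak R$* if there is a sequence of pairs $(\tau_j,w_j)$, with $\omega_j,a_j\in C^\infty(\Omega)$, that has the following properties.

- **(R1)** For every $M$ and all sufficiently large $j$, the function $\omega_j$ is bounded and $|D^\alpha\omega_j|\lesssim\rho^M$ for $1\le|\alpha|\le M$.
- **(R2)** There is an integer $\kappa\ge0$, independent of $j$, such that $|D^\alpha a_j|\lesssim\rho^{-\kappa-|\alpha|}$ for all $\alpha$.
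- **(R3)** For every $s$ there is an $L$ such that $\sqrt{\tau_j}\,\mathcal B_j$ maps $W_0^L$ into $W^s$ for all sufficiently large $j$.

Here $D^\alpha$ denotes a real partial derivative, and the implied constants may depend on $j$, $M$ and $\alpha$. This is the definition in [M, §§5–6] written out. Properties (R1) and (R2) are McNeal's "Bell compatibility", and (R3) is his regularity condition with $L=s+\ell(s)$. We apply (R3) only to functions that also lie in $L^2(\Omega,e^{-w_j})$, where $\mathcal B_j$ is defined.

### Previous results

Fefferman [F] proved that biholomorphisms between smoothly bounded, strongly pseudoconvex domains extend smoothly to the closures. Bell and Ligocka [BL] proved extension when both domains satisfy Condition R. Bell [B2] showed that Condition R on one domain suffices when both are pseudoconvex. Christ [C] showed that Condition R fails on the pseudoconvex worm domains.

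McNeal's main theorem [M] gives smooth extension when both domains are pseudoconvex and satisfy Condition $\mathfrak R$. Condition R corresponds to the constant sequence $(\tau_j,w_j)=(1,0)$. McNeal left open the question of which domains satisfy Condition $\mathfrak R$. His is the only proof of the theorem that I know of.

### Results

**Theorem 1.** *Let $\Omega_1,\Omega_2\subset\mathbb C^n$ be bounded domains with $C^\infty$ boundary that satisfy Condition $\mathfrak R$. If $F:\Omega_1\to\Omega_2$ is biholomorphic, then $F$ and $F^{-1}$ extend smoothly to $\overline\Omega_1$ and $\overline\Omega_2$, respectively.*

This is McNeal's theorem without the pseudoconvexity assumption. The proof also identifies the class of domains that it covers.

**Theorem 2.** *A bounded domain with $C^\infty$ boundary satisfies Condition $\mathfrak R$ if and only if it satisfies Condition R.*

### What is new, and why the proof is simpler

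Suppose for the moment that $b\Omega$ is connected. By (R1), $\omega$ agrees with a constant $c$ to high order at the boundary. Orthogonality then gives the identity
$$P\phi=\sqrt\tau\,\mathcal B\Big(a\big[c\phi+(\omega-c)P\phi\big]\Big).$$
Although $P\phi$ occurs on both sides, no regularity of it is needed on the right. Every function in $A^2$ is $O(\rho^{-n})$, and the factor $\omega-c$ absorbs this growth. So regularity of $\mathcal B$ passes to $P$, and the twist and weight disappear before $F$ enters the argument. After that, $F$ is used to pull back compactly supported test functions, which requires no estimates.

McNeal instead transports the twist and the weight through $F$. His proof needs:

- twisted Bergman kernels and their transformation law [M, §2];
- the Diederich–Fornæss exhaustion theorem [DF] and the resulting Range–Fornæss estimate for the distortion of boundary distance [M, §3];
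- Sobolev estimates for pullbacks by $F$, and a trace theorem [M, §3];
- a twisted version of Bell's lemma [M, §4];
- control of the transported weights in terms of the distortion exponent of $F$ [M, §5].

None of these is used here. Beyond calculus and Hilbert space theory, we use only Cauchy's estimates, Sobolev embedding and the closed graph theorem. When $b\Omega$ is disconnected we also use the fundamental solution of the Laplacian.

The new parts are the identity above, its consequence Proposition 4, and Theorem 2. Section 4 is a streamlined, global form of the argument of Bell and Ligocka [B1, BL], which uses quotients of kernel functions as coordinates in the manner of Bergman and Webster [W]. It is proved in full.

## 2. Functions that vanish at the boundary

Write $\partial_k=\partial/\partial z_k$ and $\bar\partial_k=\partial/\partial\bar z_k$. Integrals are over $\Omega$ with respect to Lebesgue measure.

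Let $V_N$ be the Banach space of functions $f\in C^N(\Omega)$ with
$$\|f\|_N=\max_{|\alpha|\le N}\ \sup_\Omega\ \rho^{|\alpha|-N}|D^\alpha f|<\infty .$$
It contains $C_c^N(\Omega)$ and $\rho^NC^\infty(\overline\Omega)$, and its norm dominates the $W^N$ norm. For an integer $m\geq 0$, Leibniz's rule gives
$$|D^\alpha u|\lesssim\rho^{-m-|\alpha|}\ \text{ for all }\alpha\quad\Longrightarrow\quad u\,V_{N+m}\subset V_N. \tag{1}$$
This applies to $u\in C^\infty(\overline\Omega)$ with $m=0$, and to $u=a_j$ with $m=\kappa$. It also applies to every $u\in A^2$ with $m=n$, by the mean value inequality and Cauchy's estimates on balls of radius comparable to $\rho$.

Fix $\chi\in C^\infty(\mathbb R)$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. For $0<\varepsilon<1$ put $\chi_\varepsilon=\chi(\rho/\varepsilon)\in C_c^\infty(\Omega)$. Then $|D^\alpha\chi_\varepsilon|\lesssim\rho^{-|\alpha|}$ uniformly in $\varepsilon$, and $1-\chi_\varepsilon$ is supported where $\rho\le\varepsilon$. Leibniz's rule gives
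$$\|f-\chi_\varepsilon f\|_N\lesssim\varepsilon\|f\|_{N+1}. \tag{2}$$
In particular, $V_{N+1}\subset W_0^N$.

## 3. Removing the twist and the weight

The following lemma is needed only when $b\Omega$ is disconnected, since for constant $c$ it holds with $\psi=0$. Its proof is the familiar cut-off-and-correct argument for Hartogs' theorem [H, §2.3].

**Lemma 3.** *Let $c\in C^\infty(\overline\Omega)$ be real and locally constant near $b\Omega$. Let $v\in C^N(\Omega)\cap L^2(\Omega)$ be orthogonal to $A^2$. Then there is $\psi\in C_c^N(\Omega)$ such that*
$$\int(cv-\psi)\,\bar g=0\qquad\text{whenever $g$ is holomorphic on $\Omega$ and $cg\in L^2(\Omega)$.}$$

*Proof.* Let $E$ be the standard fundamental solution of the Laplacian on $\mathbb C^n$, and put $E_k=4\partial_kE$. The functions $E_k$ are locally integrable and smooth away from $0$, and $\sum_k\bar\partial_kE_k=\delta_0$.

Given $g$, put $f_k=\bar\partial_k(cg)=g\,\bar\partial_kc\in C_c^\infty(\Omega)$ and $u=\sum_kE_k*f_k\in C^\infty(\mathbb C^n)$. Since $\bar\partial_lf_k=\bar\partial_kf_l$, we have $\bar\partial_lu=f_l$. Hence $cg-u\in A^2$. Orthogonality and Fubini's theorem give
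$$\int cv\,\bar g=\int v\,\bar u=\int\psi\,\bar g,\qquad\text{where}\quad \psi(\zeta)=\sum_k\partial_kc(\zeta)\int v(z)\,\overline{E_k(z-\zeta)}\,dV(z).$$
The function $\psi$ does not depend on $g$, and it is supported in the compact set $\operatorname{supp}dc\subset\Omega$. To see that it is $C^N$, write $v$ as a function in $C_c^N(\Omega)$ plus an integrable function that vanishes near $\operatorname{supp}dc$. The first summand contributes a $C^N$ function and the second a $C^\infty$ function. ∎

**Proposition 4.** *If $\Omega$ satisfies Condition $\mathfrak R$, then for every integer $q\ge0$ there is an $N$ such that $P$ maps $V_N$ boundedly into $C^q(\overline\Omega)$.*

*Proof.* Let $s=q+n+1$, so that $W^s\subset C^q(\overline\Omega)$. Take $L$ from (R3) and put $N=L+1+\kappa$. Fix $j$ so large that (R3) holds for this $s$ and (R1) holds with $M=N+n$. We drop the index $j$.

*The boundary values of $\omega$.* Since $\nabla\omega=O(\rho^M)$, the function $\omega$ extends to $C^1(\overline\Omega)$ with zero gradient on $b\Omega$. It is therefore constant on each of the finitely many components of $b\Omega$. Choose a real $c\in C^\infty(\overline\Omega)$ that equals the corresponding constant near each component. Integration along normals gives $\omega-c=O(\rho^{M+1})$. Together with (R1), this shows that
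$$\omega-c\in V_{N+n}.$$
The support of $c$ misses any boundary component on which $\omega$ vanishes. So $\omega$ is positive and continuous on the compact set $\operatorname{supp}c\subset\overline\Omega$, and
$$|c|\lesssim\omega\lesssim1. \tag{3}$$

*The test function.* Let $\phi\in V_N$, and put $h=P\phi$ and $v=\phi-h$. Take $\psi$ from Lemma 3, and set
$$G=c\phi+(\omega-c)h-\psi=\omega h+cv-\psi .$$
The first expression and (1) show that $G\in V_N$. Hence $aG\in V_{L+1}\subset W_0^L$. The second expression and (3) show that $G/\omega\in L^2(\Omega)$. Hence
$$\int|aG|^2e^{-w}=\int|G/\omega|^2\,\omega<\infty .$$

*The identity.* The range of $\mathcal B$ consists of the functions $g/\sqrt\tau$ with $g$ holomorphic and $\int|g|^2\omega<\infty$. By (3), $h$ is such a function $g$, and every such $g$ satisfies $cg\in L^2(\Omega)$. For all these $g$, Lemma 3 gives
$$\int\Big(aG-\frac h{\sqrt\tau}\Big)\frac{\bar g}{\sqrt\tau}\,e^{-w}=\int(G-\omega h)\,\bar g=\int(cv-\psi)\,\bar g=0 .$$
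Thus $h/\sqrt\tau$ is the orthogonal projection of $aG$. In other words,
$$P\phi=\sqrt\tau\,\mathcal B(aG).$$
By (R3), $P\phi\in W^s\subset C^q(\overline\Omega)$.

Finally, the map $P:V_N\to C^q(\overline\Omega)$ has closed graph, because $P$ is continuous on $L^2(\Omega)$. It is therefore bounded. ∎

## 4. Extending the map

We need Bell's lemma [B1, B2] in its classical, untwisted form. It holds on every smoothly bounded domain.

**Lemma 5.** *For every $f\in C^\infty(\overline\Omega)$ and every $N$, there is $\phi\in\rho^NC^\infty(\overline\Omega)$ with $P\phi=Pf$.*

*Proof.* Let $u\in C^\infty(\overline\Omega)$. Integration by parts shows that $\partial_k(\chi_\varepsilon\rho u)$ is orthogonal to $A^2$. As $\varepsilon\to0$, these functions converge pointwise and boundedly to $\partial_k(\rho u)$. Hence $P\partial_k(\rho u)=0$.

The functions $\rho,\partial_1\rho,\dots,\partial_n\rho$ have no common zero on $\overline\Omega$. So $1=b_0\rho+\sum_{k=1}^nb_k\partial_k\rho$ for some $b_0,\dots,b_n\in C^\infty(\overline\Omega)$. For $m\ge1$, the product rule gives
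$$\rho^{m-1}u=\frac1m\sum_{k=1}^n\partial_k(\rho^mb_ku)+\rho^m\Big(b_0u-\frac1m\sum_{k=1}^n\partial_k(b_ku)\Big).$$
Since $P$ annihilates the first sum, $P(\rho^{m-1}C^\infty(\overline\Omega))\subset P(\rho^mC^\infty(\overline\Omega))$. Apply this for $m=1,\dots,N$. ∎

**Proof of Theorem 1.**

*Step 1: an invariant space of smooth functions.* Let $P_i$ be the Bergman projection of $\Omega_i$, and put $X_i=P_i(C_c^\infty(\Omega_i))$. By Proposition 4, $X_i\subset C^\infty(\overline\Omega_i)$.

Write $F'$ for the complex Jacobian matrix and $JF=\det F'$. By the change of variables formula, $Uf=JF\cdot(f\circ F)$ defines a unitary map of $L^2(\Omega_2)$ onto $L^2(\Omega_1)$. It carries $A^2(\Omega_2)$ onto $A^2(\Omega_1)$, so $UP_2=P_1U$. It also carries $C_c^\infty(\Omega_2)$ onto $C_c^\infty(\Omega_1)$. Therefore $UX_2=X_1$.

*Step 2: coordinates from this space.* Take $N$ from Proposition 4 for $\Omega_2$ and $q=1$. By Lemma 5, any holomorphic polynomial $p$ equals $P_2\phi$ for some smooth $\phi\in V_{N+1}$. By (2), the functions $P_2(\chi_\varepsilon\phi)\in X_2$ converge to $p$ in $C^1(\overline\Omega_2)$.

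We may therefore choose $h_0,h_1,\dots,h_n\in X_2$ so close to $1,z_1,\dots,z_n$ in $C^1(\overline\Omega_2)$ that $|h_0|\ge\frac12$ and the map
$$H=(h_1/h_0,\dots,h_n/h_0)$$
has invertible Jacobian matrix everywhere on $\overline\Omega_2$. The matrix $S=(H')^{-1}$ is then smooth on $\overline\Omega_2$.

*Step 3: conclusion.* By Step 1, the functions $u_k=JF\cdot(h_k\circ F)$ are smooth on $\overline\Omega_1$. In particular, $|JF|\le2|u_0|$ is bounded. Interchanging the two domains shows that $J(F^{-1})$ is bounded too. So $JF$ is bounded away from zero, and hence so is $u_0$. It follows that
$$\Phi=H\circ F=(u_1/u_0,\dots,u_n/u_0)$$
is smooth on $\overline\Omega_1$. The chain rule gives
$$F'=(S\circ F)\,\Phi'\qquad\text{on }\Omega_1 .$$
If the derivatives of $F$ of order at most $m$ are bounded, this equation shows that those of order $m+1$ are bounded. Since $F$ itself is bounded, all its derivatives are bounded. As $b\Omega_1$ is smooth, $F$ extends smoothly to $\overline\Omega_1$. The same argument applies to $F^{-1}$. ∎

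## 5. The two conditions coincide

**Proof of Theorem 2.** Assume Condition $\mathfrak R$, and let $f\in C^\infty(\overline\Omega)$. By Lemma 5, $Pf\in P(V_N)$ for every $N$. Proposition 4 then gives $Pf\in C^\infty(\overline\Omega)$, which is Condition R.

Conversely, assume Condition R. The Sobolev norms define the Fréchet topology of $C^\infty(\overline\Omega)$. By the closed graph theorem, for each $s$ there is $L>s$ such that $\|Pf\|_{W^s}\lesssim\|f\|_{W^L}$ for $f\in C^\infty(\overline\Omega)$. By density, $P$ maps $W_0^L$ boundedly into $W^s$. Thus the constant sequence $(\tau_j,w_j)=(1,0)$ satisfies (R3). It also satisfies (R1) and (R2), because $\omega_j=a_j=1$. ∎

Theorem 2 transfers known results about Condition R to Condition $\mathfrak R$. We record two consequences, neither of which was used above. Both cited theorems are also stated in the survey [KP, §1].

1. Bell [B2] proved that a biholomorphism between smoothly bounded pseudoconvex domains extends to a diffeomorphism of the closures if one of the domains satisfies Condition R. So in McNeal's pseudoconvex setting, Condition $\mathfrak R$ is needed on only one domain.

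2. Christ [C] proved that the Bergman projection of a smooth Diederich–Fornæss worm domain does not preserve $C^\infty(\overline\Omega)$. So the worm domains do not satisfy Condition $\mathfrak R$.
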